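\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\M{\mathbb M}
\def\conj{\operatorname{conj}}\def\rk{\operatorname{rk}}\def\Gr{\operatorname{Gr}}
\let\ge\geqslant\let\le\leqslant

\begin{document}
\title[Irrational deformation classes]{Real Fano Fourfolds and Their Irrational Deformation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Euler characteristic of the real locus can obstruct rationality of a real Fano fourfold. A real Gushel--Mukai fourfold, or a Hermitian Verra fourfold, that attains the lower Petrovsky bound is never rational over $\R$. Such fourfolds exist and fill entire deformation classes with connected real locus. In the Verra case, the members that are rational over $\C$ are dense in the class. For cubic fourfolds, we prove that 72 of the 75 coarse deformation classes contain cubics with connected real locus that are rational over $\C$ but not over $\R$.
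\end{abstract}
\maketitle

\setlength\epigraphwidth{.6\textwidth}
\epigraph{... if it was so, it might be; and if it were so, it would be; but as it isn't, it ain't.}{Lewis Carroll, \textit{Through the Looking-Glass}}

\section{Introduction}

\subsection{Rationality problem}
A non-singular real projective variety $X$ that is rational over $\R$ is rational over $\C$ and has a non-empty connected real locus $X_\R$. For surfaces, these two conditions are also sufficient, by A.~Comessatti \cite{Com}. For threefolds they are not. Intermediate Jacobians and their torsors give further obstructions \cite{BW,HT}, and for intersections of two quadrics these rule out a whole deformation class with connected real locus.

In dimension four this tool is not available. For intersections of two quadrics in $P^6$, B.~Hassett, J.~Koll\'ar, and Yu.~Tschinkel \cite{HKT} proved that the two conditions are again sufficient. The next families to consider are the Fano fourfolds of K3 type, whose classical representatives are the following.
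\begin{itemize}
\item \emph{Cubic fourfolds} $X\subset P^5$.
\item \emph{Gushel--Mukai fourfolds}, that is, transversal sections of the Grassmannian $\Gr(2,5)\subset P^9$ by a hyperplane and a quadric.
\item \emph{Verra fourfolds}, that is, double coverings $w^2=f(x,y)$ of $P^2\times P^2$ branched along a non-singular divisor of bidegree $(2,2)$.
\end{itemize}
In the first two cases we call $X$ \emph{real} if its equations are real. A Verra fourfold is called \emph{Hermitian} if $\overline{f(x,y)}=f(\bar y,\bar x)$. It then carries the real structure $(x,y,w)\mapsto(\bar y,\bar x,\bar w)$, and $X_\R$ is the double of the domain $\{f(x,\bar x)\ge0\}$ in $\C P^2$. A \emph{deformation class} is a connected component of the space of such equations defining non-singular varieties.

Real cubic fourfolds were classified by S.~Finashin and V.~Kharlamov \cite{deformation,topology,chirality,pure}. They form 75 coarse classes (deformations combined with projective transformations) and 93 pure ones. The classification is read off from the action of complex conjugation on the middle cohomology lattice.

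Over $\C$, each of the three families contains rational members, while its very general member is irrational \cite{KKPY,BMP,Guere}. These irrationality proofs exclude only members with few Hodge classes, which is not a deformation invariant condition. Our aim is to show that, over $\R$, the action of complex conjugation can exclude all members of a deformation class at once.

\subsection{Main results}
\begin{theorem}\label{main}
A real Gushel--Mukai fourfold satisfies $\chi(X_\R)\ge-18$, and a Hermitian Verra fourfold satisfies $\chi(X_\R)\ge-16$. In both cases, if equality holds, then $X$ is not rational over $\R$.
\end{theorem}

The inequalities themselves are instances of the Petrovsky--Kharlamov inequality \cite{Kh}. What is new is the last assertion, together with the fact that equality occurs.

\begin{theorem}\label{existence}
\begin{enumerate}
\item There exist real Gushel--Mukai fourfolds with $X_\R=\#10(S^1\times S^3)$ and Hermitian Verra fourfolds with $X_\R=\#9(S^1\times S^3)$. They attain the bounds of Theorem \ref{main}.
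\item In every deformation class of Hermitian Verra fourfolds with $\chi(X_\R)=-16$, the fourfolds rational over $\C$ form a dense subset.
\end{enumerate}
\end{theorem}

\begin{cor}
There is a deformation class of real Fano fourfolds with connected real locus in which no member is rational over $\R$, although a dense set of members is rational over $\C$. \qed
\end{cor}

For cubics the corresponding bound is not attained, and we get a statement about particular members. As in \cite{pure}, a coarse class is labelled by the rank $\rho$ of the invariant primitive lattice, and by the rank $d$ and the parity of the 2-primary part of its discriminant.

\begin{theorem}\label{cubics}
Every coarse deformation class of real non-singular cubic fourfolds, with the possible exception of
$$(\rho,d)=(21,1),\qquad (20,2)\ \text{even},\qquad (12,10)\ \text{even},$$
contains a cubic with connected real locus that is rational over $\C$ and not rational over $\R$. Thus, such cubics exist in at least 72 of the 75 coarse classes and in at least 90 of the 93 pure ones.
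\end{theorem}

In particular, the criterion of Comessatti and of Hassett--Koll\'ar--Tschinkel does not extend to cubic fourfolds. We know of no earlier example of this kind in any of the three families.

\subsection{Overview}
The birational invariants that we use are not ours. They are the \emph{atoms} of L.~Katzarkov, M.~Kontsevich, T.~Pantev, and T.~Y.~Yu \cite{KKPY}, which rest on H.~Iritani's blow-up formula \cite{Iritani,notes}. In \cite{KKPY} atoms are defined over non-closed fields as well, and are applied there to certain threefolds. The result closest to ours is due to A.~Fay \cite{Fay}, who used the exchange of the factors of $P^2\times P^2$ to prove equivariant irrationality of a \emph{very general} symmetric Verra fourfold.

Our contribution has two parts. First, we observe that for a fourfold attaining the Petrovsky bound, complex conjugation reverses the sign of every vanishing class of type $(2,2)$. The topology of $X_\R$ then replaces any genericity assumption. Second, we construct such fourfolds, starting from non-negative forms with ten zeros. The density argument is a variant of those in \cite{Benoist,HPT}.

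Section 2 derives a lattice obstruction to rationality and proves Theorem \ref{main}. Theorem \ref{existence} is proved in Section 3, and Theorem \ref{cubics} in Section 4. In Section 5 we say what is left open, notably for one distinguished class of cubics.

\section{Preliminaries}

\subsection{Notation}
A real variety and its set of complex points are denoted by the same letter. On $H^{2k}$ we put $\sigma=(-1)^k\conj^*$, so that classes of real algebraic cycles are fixed by $\sigma$. As in \cite{pure}, $A_n,D_n,E_n$ are positive definite, $U$ is the hyperbolic plane, and $+$ between lattices means orthogonal sum.

\subsection{Fourfolds under consideration}
From now on, $X$ is a real cubic, a real Gushel--Mukai, or a Hermitian Verra fourfold. Its odd cohomology vanishes, and
$$H^*(X;\Q)=A\oplus(V\otimes\Q).$$
Here $A$ is the \emph{ambient part}, induced from $P^5$, $\Gr(2,5)$, or $P^2\times P^2$, and $V\subset H^4(X;\Z)$ is the \emph{vanishing lattice} orthogonal to $A$. The lattice $V$ has no non-zero monodromy invariants, and $H^{3,1}(X)$ is a line in $V\otimes\C$. The ranks are given in Table \ref{families} (see \cite{deformation,DIM,BGMP}).

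In the first two cases $\sigma$ is the identity on $A$. In the third one, $A=\Q[H_1,H_2]/(H_1^3,H_2^3)$, and $\sigma$ exchanges $H_1$ and $H_2$. We denote by $V_\pm$ the eigenlattices of $\sigma$ in $V$ and put $\rho=\rk V_+$. The Lefschetz formula for an involution gives
$$\chi(X_\R)=\operatorname{tr}(\conj^*|A)+2\rho-\rk V,$$
which is the last column of the table.

\begin{table}[h]
\caption{The three families}\label{families}
\begin{tabular}{lcccc}
&Betti numbers of $A$&$\operatorname{tr}(\conj^*|A)$&$\rk V$&$\chi(X_\R)$\\
\hline
cubic&$1,1,1,1,1$&1&22&$2\rho-21$\\
Gushel--Mukai&$1,1,2,1,1$&2&22&$2\rho-20$\\
Hermitian Verra&$1,2,3,2,1$&3&21&$2\rho-18$
\end{tabular}
\end{table}

We normalize a generator $\omega$ of $H^{3,1}(X)$ by $\conj^*\omega=\bar\omega$. Then
\begin{equation}\label{period}
\omega=\omega_++i\omega_-,\qquad \omega_\pm\in V_\pm\otimes\R,\qquad \omega_+^2=\omega_-^2<0 .
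\end{equation}
A real class in $H^4$ has type $(2,2)$ if and only if it is orthogonal to both $\omega_+$ and $\omega_-$.

\begin{lemma}\label{extremal}
We have $\rho\ge1$. If $\rho=1$, then $V_+$ contains no non-zero class of type $(2,2)$.
\end{lemma}
\begin{proof}
The vector $\omega_+\in V_+\otimes\R$ is non-zero. If $\rho=1$, it spans $V_+\otimes\R$, and it is not orthogonal to itself.
\end{proof}

\subsection{Atoms of real varieties}
Let $G$ be the Galois group of the category of Andr\'e's motives over $\R$, taken modulo Tate twists \cite{Andre,KKPY}. This pro-reductive group acts on the cohomology of every non-singular real projective variety. We need two of its properties.
\begin{itemize}
\item The class of a real algebraic cycle is $G$-invariant, and every $G$-invariant rational class is a Hodge class fixed by $\sigma$.
\item After extension of scalars, every representation of $G$ carries a grading which, on cohomology, is the grading by $p-q$ of the Hodge decomposition.
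\end{itemize}
For a representation $E$ of $G$, let $r(E)=\dim E^G$, and let $p(E)$ be the dimension of the part of $E$ with $p-q=2$. Both numbers are additive under direct sums.

For a non-singular real projective variety $Y$, the big quantum cohomology is parametrized in \cite{KKPY} by a non-archimedean analytic space with an action of $G$. At a fixed point $b$, the operator $\kappa_b$ of quantum multiplication by the Euler field commutes with $G$. Hence its generalized eigenspaces are representations of $G$. Among the fixed points are those of small quantum cohomology with conjugation invariant Novikov parameters, where $\kappa_b=c_1(Y)\star$. The following statement is the part of the theory that we use.

\begin{theorem}[{\cite[Sections 4 and 5]{KKPY}}]\label{atoms}
On the dense open part of the fixed locus where $\kappa_b$ has the largest number of eigenvalues, the isomorphism classes of its generalized eigenspaces, counted with multiplicities, do not depend on $b$. Call them the \emph{atoms} of $Y$. They have the following properties.
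\begin{enumerate}
\item At every fixed point $b$, each generalized eigenspace of $\kappa_b$ is isomorphic to a direct sum of some of the atoms of $Y$.
\item The atoms of the blow-up of $Y$ along a non-singular real subvariety $Z$ of codimension $c\ge2$ are those of $Y$ together with $c-1$ copies of those of $Z$.
\item If $Y$ is irreducible over $\R$ and $K_Y$ is nef, then $H^*(Y)$ is its only atom. \qed
\end{enumerate}
\end{theorem}

We call an atom $E$ \emph{anomalous} if $p(E)>0$ and $r(E)\le2$. The next argument is the one applied in \cite{KKPY} to complex cubics.

\begin{proposition}\label{anomalous}
A non-singular real projective fourfold that has an anomalous atom is not rational over $\R$.
\end{proposition}
\begin{proof}
We first check that an $\R$-irreducible non-singular projective variety $Z$ with $\dim Z\le2$ has no anomalous atoms. This is clear unless $Z$ is a surface with $h^{2,0}(Z)>0$. In that case the minimal model $Z_0$ is unique, so it is defined over $\R$. The class $K_{Z_0}$ is nef, and $Z$ is obtained from $Z_0$ by blowing up closed points. By Theorem \ref{atoms}(2,3), the only atom of $Z$ with $p>0$ is $H^*(Z_0)$. It contains the three invariant classes $1,\ell,\ell^2$, where $\ell$ is a real ample class. So it is not anomalous.

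By weak factorization \cite{AKMW}, which holds over $\R$, a birational map between non-singular real projective fourfolds is a composition of blow-ups and blow-downs with non-singular real centers of dimension at most 2. By Theorem \ref{atoms}(2), these preserve the number of anomalous atoms. For $P^4$ this number is zero.
\end{proof}

\subsection{Kernel of quantum multiplication}
Let $\kappa=c_1(X)\star$ act in the small quantum cohomology of $X$. In the Verra case we take the two Novikov parameters equal. By homogeneity, in computing multiplicities we may set the parameters equal to 1.

\begin{lemma}\label{kernel}
The operator $\kappa$ vanishes on $V$ and preserves $A$. If $A_0$ is its generalized kernel in $A$, then the $\sigma$-fixed part of $A_0$ has dimension $2$.
\end{lemma}
\begin{proof}
Let $D$ be a divisor class and $v\in V$. For $a\in A$, the number $(D\star v,a)$ is a monodromy invariant linear function of $v$, so it is zero. For $v'\in V$, only curve classes $\beta$ with $c_1\cdot\beta=1$ could contribute to $(D\star v,v')$. There are none, since $c_1(X)$ is divisible by 2 or 3. Thus $D\star V=0$. Being self-adjoint, $D\star$ preserves $A$.

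Denote by $h$ the hyperplane class. The characteristic polynomial of $h\star$ on $A$ is $T^2(T^3-27)$ for a cubic (see \cite{Givental,KKPY}), and $T^2(T^4-44T^2-16)$ for a Gushel--Mukai fourfold \cite{BMP}. In both cases $\dim A_0=2$, and $\sigma$ acts trivially.

For a Verra fourfold (cf.\ \cite{BGMP,Fay}), put $H=H_1+H_2$, so that $c_1=2H$. By Givental's theorem \cite{Givental}, applied to the toric model used in \cite{CGKS}, the small $J$-function is $q_1^{H_1/z}q_2^{H_2/z}$ times
$$\sum_{l,m\ge0}q_1^lq_2^m\,
\frac{\prod_{k=1}^{2l+2m}(2H+kz)}
{\prod_{k=1}^{l}(H_1+kz)^3\prod_{k=1}^{m}(H_2+kz)^3\prod_{k=1}^{l+m}(H+kz)} .$$
It is annihilated by the operators $D_j^3-2q_j(2D_1+2D_2+z)$, where $D_j=zq_j\partial/\partial q_j$. This gives the quantum relations $H_j^{\star3}=4q_jH$. Comparing dimensions, for $q_1=q_2=1$ we get
$$(A\otimes\C,\star)=\C[H_1,H_2]/(H_1^3-4H,\ H_2^3-4H).$$
The only point of the spectrum with $H=0$ is the origin, so $A_0\otimes\C$ is the local algebra at the origin. With $u=H_1-H_2$, the sum and the difference of the relations read
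$$H(H^2+3u^2-32)=0,\qquad u(3H^2+u^2)=0 .$$
Hence this local algebra is $\C[u]/(u^3)$. Since $\sigma u=-u$, its fixed part is spanned by $1$ and $u^2$.
\end{proof}

\subsection{Lattice obstruction to rationality}
\begin{theorem}\label{obstruction}
If $X$ is rational over $\R$, then $V_+$ contains a non-zero class of type $(2,2)$.
\end{theorem}
\begin{proof}
Suppose that there is no such class. Then every $\sigma$-fixed Hodge class of $X$ is ambient, and therefore so is every $G$-invariant class. By Lemma \ref{kernel}, the generalized kernel $E$ of $\kappa$ is spanned by $A_0$ and $V$. Its $G$-invariants lie in the $\sigma$-fixed part of $A_0$. So $r(E)\le2$, while $p(E)=1$. By Theorem \ref{atoms}(1), $E$ is a sum of atoms, and the summand with $p=1$ is anomalous. This contradicts Proposition \ref{anomalous}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Table \ref{families}, the inequalities mean that $\rho\ge1$, and equality means that $\rho=1$. Both assertions follow from Lemma \ref{extremal} and Theorem \ref{obstruction}.
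\end{proof}

\section{Extremal Fourfolds and Proof of Theorem \ref{existence}}

\subsection{Thickening of a surface}
Both constructions use the following lemma.

\begin{lemma}\label{thickening}
Let $W$ be a $5$-manifold. Let $s$ be a section of a Euclidean bundle of rank $3$ over $W$, transversal to zero, with $|s|$ proper. Assume that $W$ is orientable along the surface $D=s^{-1}(0)$. Let $g$ be a bounded smooth function on $W$ such that $0$ is a regular value of $g|_D$. Suppose that $F=D\cap\{g\ge0\}$ is connected, has non-empty boundary, and has $b_1(F)=k$. Then, for small $\varepsilon>0$, the equation $|s|^2=\varepsilon g$ is regular and defines $\#k(S^1\times S^3)$.
\end{lemma}
\begin{proof}
For small $\varepsilon$, all solutions lie in a tubular neighborhood of $D$. There we can use $s$ as the fiber coordinate. The substitution $s=\sqrt\varepsilon\,u$ turns the equation into $|u|^2=g(p,\sqrt\varepsilon\,u)$, where $p\in D$ and $u$ is bounded. For $\varepsilon=0$, this is the regular equation $|u|^2=g(p)$ of a closed hypersurface in the normal bundle of $D$. Regularity and the diffeomorphism type persist for small $\varepsilon$.

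This hypersurface bounds the domain $|u|^2\le g(p)$, which is a regular neighborhood of a spine of $F$, that is, of a wedge of $k$ circles. The domain is therefore an orientable 5-dimensional handlebody with $k$ one-handles.
\end{proof}

\subsection{Verra fourfolds}
On the unit sphere in $\R^3$, with coordinates $a,b,c$, consider
$$\varphi=a^2b^2+b^2c^2+c^2a^2-\sqrt3\,abc .$$

\begin{lemma}\label{sphere}
The function $\varphi$ is non-negative and has exactly ten zeros, all of them non-degenerate minima.
\end{lemma}
\begin{proof}
We have
$$(a^2b^2+b^2c^2+c^2a^2)^2\ge3a^2b^2c^2(a^2+b^2+c^2)=3a^2b^2c^2,$$
with equality only if $a^2b^2=b^2c^2=c^2a^2$. So $\varphi\ge0$. Its zeros are the six points on the coordinate axes and the four points with $a^2=b^2=c^2$ and $abc>0$. They form two orbits of the symmetry group of $\varphi$.

At $(0,0,1)$, the quadratic part $a^2+b^2-\sqrt3ab$ is definite. At $(1,1,1)/\sqrt3$, the Hessian is scalar because of the threefold symmetry. It is non-zero because $\varphi=\frac12a^2(\sqrt3c-1)^2$ along the circle $a=b$.
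\end{proof}

\begin{proposition}\label{verra}
There is a Hermitian Verra fourfold with $X_\R=\#9(S^1\times S^3)$.
\end{proposition}
\begin{proof}
Let $q(x)=x_0^2+x_1^2+x_2^2$. Parametrize the conic $D=\{q=0\}\subset\C P^2$ by quadratic forms in $\zeta\in\C^2$. Quadratic forms in $x$ restrict onto all quartic forms in $\zeta$. Hence Hermitian forms of bidegree $(2,2)$ in $(x,\bar x)$ restrict onto all Hermitian forms of bidegree $(4,4)$ in $(\zeta,\bar\zeta)$. The coordinates of the Hopf map $D\to S^2$ are Hermitian forms of bidegree $(1,1)$ divided by $|\zeta|^2$. So every real polynomial of degree at most 4 on $S^2$, multiplied by $|\zeta|^8$, is such a restriction.

Choose $g$ that restricts to $|\zeta|^8(\varphi-\eta)$, with $\eta>0$ small. By Lemma \ref{sphere}, $F=D\cap\{g\ge0\}$ is a sphere with ten holes, and $b_1(F)=9$. Put
$$f(x,y)=\varepsilon g(x,y)-q(x)q(y).$$
The real locus of $w^2=f$ is given in $W=\C P^2\times\R$ by
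$$w^2+|q(x)|^2=\varepsilon g(x,\bar x),\qquad |x|=1 .$$
Lemma \ref{thickening}, with $s=(q,w)$, identifies it with $\#9(S^1\times S^3)$. The real equation is regular. So a small generic Hermitian perturbation of $f$ makes the complex branch divisor non-singular without changing the real locus.
\end{proof}

\subsection{Gushel--Mukai fourfolds}
Here we start from Robinson's sextic \cite{Robinson},
$$R=a^6+b^6+c^6-(a^4b^2+a^2b^4+b^4c^2+b^2c^4+c^4a^2+c^2a^4)+3a^2b^2c^2 .$$
It is non-negative and has ten real zeros: the four points $(1:\pm1:\pm1)$, and the six points obtained from $(1:\pm1:0)$ by permuting the coordinates. These zeros are non-degenerate. Indeed, up to higher order terms, $R$ equals $\frac12\sum(a^2-b^2)^2$ near $(1,1,1)$, where the sum is over the three pairs of variables, and $2(a^2-b^2)^2+c^2$ near $(1,1,0)$.

\begin{proposition}\label{gm}
There is a real Gushel--Mukai fourfold with $X_\R=\#10(S^1\times S^3)$.
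\end{proposition}
\begin{proof}
Blow up $P^2$ at the four points $(1:\pm1:\pm1)$. We get a real quintic del Pezzo surface $S\subset P^5$ with $S_\R=\#5\R P^2$. By the Buchsbaum--Eisenbud theorem \cite{BE}, which holds over $\R$, the surface $S$ is a transversal section of $\Gr(2,5)$ by four real hyperplanes $\ell_0=\dots=\ell_3=0$. By Bertini's theorem, we may choose $\ell_0$ so that $Y=\Gr(2,5)\cap\{\ell_0=0\}$ is non-singular.

The sextic $R$ defines a section of $-2K_S$. Since $S$ is projectively normal, this section is the restriction of a real quadratic form $g_0$ on $P^9$. On $S_\R$, the form $g_0$ is non-negative. It is positive along the exceptional curves, and it has six non-degenerate zeros.

Let $g=g_0-\eta\|\cdot\|^2$, where $\|\cdot\|^2$ is the sum of squares of the Pl\"ucker coordinates and $\eta>0$ is small. Then $F=S_\R\cap\{g\ge0\}$ is $S_\R$ with six discs removed. So $\chi(F)=-3-6=-9$ and $b_1(F)=10$.

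Consider in $Y$ the quadric section
$$\ell_1^2+\ell_2^2+\ell_3^2=\varepsilon g .$$
Let $\xi\in H^1(S_\R;\Z/2)$ be the hyperplane class. Then $w_1(S_\R)=\xi$, and the normal bundle of $S_\R$ in $Y_\R$ has $w_1=3\xi$. Thus $Y_\R$ is orientable along $S_\R$. Lemma \ref{thickening}, with $W=Y_\R$ and $s=(\ell_1,\ell_2,\ell_3)$, shows that the real locus of this section is $\#10(S^1\times S^3)$. A small generic real perturbation of the quadric makes the complex section non-singular.
\end{proof}

\subsection{Members rational over $\C$}
The first projection makes a Verra fourfold a quadric surface bundle over $P^2$ with fiber class $H_1^2$. We use the following known criterion.

\begin{proposition}[{\cite[Proposition 6]{HPT}}]\label{odd}
A non-singular complex projective fourfold that is a quadric surface bundle over $P^2$ is rational if it has an integral class of type $(2,2)$ with odd degree on the fibers. \qed
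\end{proposition}

It combines the integral Hodge conjecture for such bundles \cite{CTV} with Springer's theorem.

\begin{lemma}\label{class}
A Hermitian Verra fourfold has a class $\gamma_0\in H^4(X;\Z)$ with $\sigma\gamma_0=-\gamma_0$ and $\gamma_0\cdot H_1^2=1$.
\end{lemma}
\begin{proof}
Consider the complex Verra fourfold
$$w^2=x_0^2y_0^2+y_1B_1+y_2B_2,$$
where $B_1,B_2$ are general forms of bidegree $(2,1)$. By Bertini's theorem, its branch divisor is non-singular outside the line $x_0=y_1=y_2=0$. It is also non-singular along this line, since $B_1$ and $B_2$ have no common zero there.

This fourfold contains the plane $y_1=y_2=w-x_0y_0=0$. The class $P$ of this plane satisfies $P\cdot H_1^2=1$ and $P\cdot H_2^2=0$. Transport $P$ to $X$ along a path of non-singular complex Verra fourfolds, and put $\gamma_0=P-\sigma P$.
\end{proof}

\begin{proposition}\label{density}
Every Hermitian Verra fourfold with $\rho=1$ is a limit of Hermitian Verra fourfolds that are rational over $\C$.
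\end{proposition}
\begin{proof}
Let $B$ be a small ball of Hermitian forms centered at the equation $f$ of $X$. Over $B$ we trivialize the cohomology together with $\sigma$. Write $\omega(t)=\omega_+(t)+i\omega_-(t)$, $t\in B$, as in \eqref{period}.

The space $V\otimes\C$ is the anti-invariant part of $H^4$ under the covering involution. Let $\Omega$ be the product of the Euler forms of the two planes. Griffiths' description of the Hodge filtration by the order of poles \cite{Griffiths} applies, because Bott vanishing holds on $P^2\times P^2$. It shows that $F^3V$ is spanned by the class of $\Omega/f^{3/2}$, and that $F^2V$ is spanned by the classes of $g\,\Omega/f^{5/2}$, where $g$ has bidegree $(2,2)$. The latter forms are, up to a constant, the derivatives of the former in the directions $g$.

Hermitian forms span all forms of bidegree $(2,2)$ over $\C$. So $\omega$ and its first derivatives along $B$, taken at $t=f$, span $F^2V=\omega^\perp$.

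Since $\rk V_-=20$, we can choose a non-zero $v\in V_-\otimes\R$ orthogonal to $\omega_-(f)$. The real function $v\cdot\omega_-(t)=-i\,v\cdot\omega(t)$ vanishes at $t=f$. Its differential there is non-zero. Otherwise $v$ would be orthogonal to $\omega^\perp$, hence proportional to $\omega$, which is impossible for a real class. So this function takes values of opposite signs at two points $t',t''\in B$.

Choose $v_N\in V_-$ with $v_N/N\to v$, and put $\gamma_N=\gamma_0+v_N$, with $\gamma_0$ from Lemma \ref{class}. For large $N$, the function $\gamma_N\cdot\omega_-(t)$ also has opposite signs at $t'$ and $t''$. Therefore it vanishes at some $t\in B$. Since $\gamma_N$ is anti-invariant, it is orthogonal to $\omega_+(t)$ as well. Thus $\gamma_N$ has type $(2,2)$ at $t$. Moreover, $\gamma_N\cdot H_1^2=1$, because $v_N$ is a vanishing class. By Proposition \ref{odd}, the fourfold defined by $t$ is rational over $\C$.
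\end{proof}

\subsection{Proof of Theorem \ref{existence}}
Since $\#k(S^1\times S^3)$ has Euler characteristic $2-2k$, part (1) follows from Propositions \ref{verra} and \ref{gm}. In a class with $\chi(X_\R)=-16$, all members have $\rho=1$, so part (2) follows from Proposition \ref{density}. \qed

\section{Cubic Fourfolds and Proof of Theorem \ref{cubics}}

\subsection{Lattices and periods}
We now use the notation of \cite{pure}: $\M=H^4(X;\Z)$, the class $h\in\M$ is the square of the hyperplane class, and $V=\M^0$, $V_+=\M^0_+$, $V_-=\M_-$. The lattice $\M_-$ is even and 2-elementary, of rank $22-\rho$, with one negative square. Its discriminant has rank $d$ and the parity of the class. These data determine $\M_-$ \cite[Theorem 3.6.2]{Nikulin}. The number $22-\rho-d$ is even and non-negative.

A \emph{2-root} is a vector of $\M^0$ of square 2. A \emph{6-root} is a vector of square 6 whose products with all of $\M^0$ are divisible by 3. The following statement is the real form of the Torelli theorem and of the surjectivity of the period map \cite{Voisin,Laza,Looijenga}; see \cite{chirality}.

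\begin{theorem}\label{surjectivity}
Fix a coarse deformation class and the corresponding involution of $\M$. Let $\omega_\pm$ satisfy \eqref{period}, and suppose that no $2$-root or $6$-root is orthogonal to both. Then the class contains a cubic for which, after an identification of lattices preserving $h$ and the involution, $H^{3,1}\oplus H^{1,3}$ is spanned by $\omega_+$ and $\omega_-$. \qed
\end{theorem}

\begin{lemma}\label{fourteen}
Outside the three classes listed in Theorem \ref{cubics}, the lattice $\M_-$ contains a vector of square $14$.
\end{lemma}
\begin{proof}
Each of the lattices $U$, $-A_1+A_1$, and $U(2)+D_4$ contains such a vector, since
$$14=2\cdot1\cdot7=2(4^2-3^2)=4\cdot1\cdot3+2 .$$
So it is enough to find one of them in $\M_-$. We use the list of classes in \cite[Table 1]{pure}.

If $\rho+d\le18$, then $\rk\M_-\ge d+4$, and $U$ splits off by \cite[Corollary 1.13.5]{Nikulin}.

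If $\rho+d=20$, then $\M_-=U+dA_1$ in the odd case. The even classes are $(20,0)$, $(16,4)$, and $(12,8)$, with lattices $U$, $U(2)+D_4$, and $U+E_8(2)$.

If $\rho+d=22$, then $\M_-=-A_1+(d-1)A_1$ in the odd case. This contains $-A_1+A_1$ unless $(\rho,d)=(21,1)$. The even classes are $(20,2)$ and $(12,10)$, and both are excluded.
\end{proof}

\subsection{Proof of Theorem \ref{cubics}}
Take $v\in\M_-$ with $v^2=14$. Choose a negative vector $\omega_+\in\M^0_+\otimes\R$ that is orthogonal to no non-zero vector of $\M^0_+$. Choose a negative vector $\omega_-\in v^\perp\subset\M_-\otimes\R$ that is orthogonal to no vector of $\M_-$ outside $\Q v$. Both choices are possible, since we only need to avoid countably many proper subspaces. Rescale the two vectors so that their squares are equal.

The vectors of $\M^0$ orthogonal to $\omega_+$ and $\omega_-$ then form the lattice $\Z v$, which contains no 2-roots or 6-roots. Theorem \ref{surjectivity} gives a real non-singular cubic $X$ in the prescribed class with this lattice of primitive Hodge classes.

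The lattice spanned by $h$ and $v$ has square-free discriminant $3\cdot14=42$, so it is saturated in $\M$. Thus $X$ belongs to the Hassett divisor $\mathcal C_{42}$. Every cubic in this divisor is rational over $\C$, by F.~Russo and G.~Staglian\`o \cite{RS}. On the other hand, $\M^0_+$ contains no non-zero Hodge class. By Theorem \ref{obstruction}, $X$ is not rational over $\R$.

The real locus is connected in every class except the even class $(12,10)$ \cite{topology}. Finally, a mirror image of $X$ has the same properties, and the three excluded classes are achiral \cite{pure}. This gives the count of pure classes. \qed

\section{Concluding Remarks}

\subsection{A class of cubics without a K3 counterpart}
All real cubic fourfolds have $\rho\ge2$, so Theorem \ref{obstruction} does not exclude any entire class of cubics. In some classes no such exclusion is possible. For instance, the Fermat cubic contains two disjoint conjugate planes, so it is rational over $\R$, while its class also contains a cubic from Theorem \ref{cubics}.

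There is, however, a candidate. For the even class $(\rho,d)=(8,8)$, with $\M^0_+=U(2)+E_6(2)$, the lattice $-\M_-$ is not an eigenlattice of any involution of the K3 lattice. Indeed, the other eigenlattice would be $L(2)$ with $L$ even unimodular of signature $(2,6)$, and there is no such $L$. The mismatch between the two classifications at this class goes back to \cite{deformation}.

We expect that no cubic in this class is rational over $\R$, although its real locus $\R P^4\#3(S^1\times S^3)$ is connected. We do not prove this. The discrepancy is integral, whereas the invariants of Theorem \ref{atoms} are representations over a field of characteristic zero.

\subsection{Limits of the method}
Proposition \ref{anomalous} uses that the centers of blow-ups have dimension at most two, so our results say nothing about stable rationality. Also, we have not determined whether the Gushel--Mukai class of Proposition \ref{gm} contains members rational over $\C$.

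\end{document}
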